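# Casimir Energy of 5D Flat and Warped Systems and the Continuum Limit of Sphere Lattice Regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the sphere lattice regularization of the 5D Casimir energy analytically, for a general warp factor. We obtain the exact large-cutoff behavior of the weighted energy. The anomalous dimension previously estimated by numerical fits is zero. We also show that no classical minimal surface supports a large cutoff. We then construct the continuum limit of the area-weighted path integral over surfaces. When the surface tension runs in a specified way, the limit is an explicit smooth form of the Randall–Schwartz cutoff. It gives a finite energy, consisting of local terms and the standard Casimir energy.

---

Appelquist and Chodos [1] found that the one-loop vacuum energy of a 5D theory, with a compact direction of size $l$, contains a divergence $l\Lambda^5$ and a finite term proportional to $l^{-4}$. Ichinose [2] proposed to control the divergence by a cutoff surface of minimal area, or by a weight function imitating such a surface. From numerical fits he inferred

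$$
\frac{8\pi^2E^W}{\Lambda l}=-\frac{\alpha}{l^4}\,\bigl(1-4c\ln\Lambda l\bigr),\tag{1}
$$

and interpreted $c$ as an anomalous dimension of $l$. Later work gave $\alpha\approx2.5$ for normalized weights and unstable values of $c$ [3], with analogous fits in AdS$_5$ [4]. The weight was finally replaced by a path integral over surfaces [4,5], which to our knowledge has not been evaluated.

We determine $\alpha$ and $c$ exactly (Theorem 2). Our main result is the continuum limit of the path integral (Theorem 3), which fixes the weight and gives a finite Casimir energy (Theorem 4).

We take the Euclidean metric

$$
ds^2=a^2dx^2+dy^2=a^2(dx^2+dz^2),\qquad 0\le y\le l,\quad z_0\le z\le z_1 ,
$$

and put $L=z_1-z_0$ and $d_j=|z-z_j|$. There are $f$ free real field components. After rescaling, each has a Kaluza–Klein operator $H_i=-\partial_z^2+U_i(z)\ge0$, with $U_i$ bounded and a Dirichlet or Robin condition on each brane. Let $s_j$ be the number of Robin components minus the number of Dirichlet components on brane $j$. The closed form of the energy [2–4] is

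$$
E^W=\frac1{8\pi^2}\int_\mu^\Lambda dp\int_{z_0}^{z_1}dz\;p^3W(p,z)F(p,z),\qquad F=-\int_p^\Lambda k\,g(k,z)\,dk .\tag{2}
$$

Here $\mu>0$ is fixed, and $g=\sum_i(H_i+k^2)^{-1}(z,z)$ is the position/momentum propagator at coincident points. The flat model of [2] has $a=1$, $U_i=0$, four Neumann components and one Dirichlet component. Thus $f=5$, $s_0=s_1=3$ and

$$
kg=\frac{5\cosh kl+3\cosh k(2y-l)}{2\sinh kl}.\tag{3}
$$

In the general case we have, for $k\ge\mu$,

$$
kg=\frac f2+\sum_j\frac{s_j}2e^{-2kd_j}+\varrho,\qquad |\varrho|\le C\Bigl(k^{-2}+k^{-1}\sum_je^{-2kd_j}\Bigr).\tag{4}
$$

To prove this, first set $U_i=0$. The diagonal Green function is then

$$
\frac{(1+\sigma_0e^{-2kd_0})(1+\sigma_1e^{-2kd_1})}{2k\,(1-\sigma_0\sigma_1e^{-2kL})},
$$

where $\sigma_j=-1$ for Dirichlet and $\sigma_j=1+O(1/k)$ for Robin conditions. Off the diagonal it is bounded by $Ck^{-1}e^{-k|z-z'|}$. For large $k$ the Born series in $U_i$ therefore converges and changes the diagonal by $O(k^{-3})$. On compact intervals of $k\ge\mu$, $g$ is bounded because $H_i\ge0$. This gives (4).

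Randall and Schwartz [6] restricted the momenta by a position-dependent cutoff $p\lesssim\Lambda a$. The proposal of [2,7] is to justify such a restriction by writing it as $p<1/r$, where $r(z)$ is the radius of an $O(4)$-symmetric hypersurface. The radius should make the area

$$
\mathcal A=\int a^4r^3\sqrt{1+r'^2}\,dz
$$

stationary, where a prime denotes $d/dz$. The equation is

$$
\frac{r''}{1+r'^2}=\frac3r-4\frac{a'}a\,r'.\tag{5}
$$

**Theorem 1.** *Let $a$ be $C^1$ and non-increasing, and put $\gamma=\max|4a'/a|$. If a positive solution of (5) on $[z_0,z_1]$ has $r(z_0)=1/\Lambda$ with $\Lambda\ge\gamma$, then $\Lambda L<2.1$.*

*Proof.* At a zero of $r'$ we have $r''>0$. Hence $r$ decreases on $[z_0,z_*]$ and increases on $[z_*,z_1]$, where either interval may be trivial.

On the first interval $r\le1/\Lambda$, so the part with $r'<-1$ has length at most $1/\Lambda$. Where $-1\le r'\le0$, Eq. (5) gives $(\arctan r')'\ge3\Lambda-\gamma\ge2\Lambda$. That part therefore has length at most $\pi/(8\Lambda)$.

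The quantity $Q=r^3/\sqrt{1+r'^2}$ satisfies $Q'=4(a'/a)Qr'^2\le0$. On the second interval it follows that $r'^2\ge(r/r(z_*))^6-1$. The length of this interval is at most

$$
r(z_*)\int_1^\infty\frac{dt}{\sqrt{t^6-1}}=\frac{r(z_*)}6B\bigl(\tfrac13,\tfrac12\bigr)<\frac{0.702}\Lambda .
$$

Adding the three lengths proves the claim. ∎

In flat space this reflects the known finite height of higher-dimensional catenoids [8]. The minimal surfaces studied in [2–4] cannot reach the regime $\Lambda\gg\max(\gamma,1/L)$ for which they were intended.

We turn to the weight function. Write $N_\Lambda=\int_\mu^\Lambda dp\int dz\,p^3W$.

**Theorem 2.** *The following statements hold as $\Lambda\to\infty$.*

*(a) Let $W\ge0$ be arbitrary, possibly depending on $\Lambda$, with $0<N_\Lambda<\infty$. Then*

$$
0\le-\frac{8\pi^2E^W}{N_\Lambda\Lambda}\le f+o(1).
$$

*The ratio tends to $f/2$ if $p/\Lambda\to0$ and $\Lambda\min_jd_j\to\infty$ in probability under $p^3W\,dp\,dz/N_\Lambda$. This includes every fixed weight with $N_\infty<\infty$.*

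*(b) Let $W$ be fixed. Suppose that $|W|$ and its Lipschitz constant in $z$ are bounded by multiples of a function $\bar w(p)$ with $\int_\mu^\infty p^4\bar w\,dp<\infty$. Put $N^{(j)}=\int_\mu^\infty p^3W(p,z_j)\,dp$. Then*

$$
8\pi^2E^W=-\frac f2N_\infty\Lambda-\frac14\bigl(s_0N^{(0)}+s_1N^{(1)}\bigr)\ln\Lambda L+C_W+o(1).\tag{6}
$$

*Removing the strip $d_0<1/\Lambda$, as in [2], changes only the constant $C_W$.*

*(c) In the flat model with that strip removed, let $W=w(py)$, with $w$ bounded and $\int_0^\infty t^3|w|\,dt<\infty$. Then*

$$
\frac{8\pi^2E^W}{\Lambda^4}\to-\int_1^\infty\!ds\int_0^1\!dq\;q^3w(qs)\Bigl[\frac52(1-q)+\frac{3}{4s}\bigl(e^{-2qs}-e^{-2s}\bigr)\Bigr].\tag{7}
$$

*Proof.* Integrating (4) gives

$$
-F=\frac f2(\Lambda-p)+\sum_j\frac{s_j}4\,\frac{e^{-2pd_j}-e^{-2\Lambda d_j}}{d_j}+\int_p^\Lambda\varrho\,dk .\tag{8}
$$

(a) The last term is $O(\ln\Lambda)$ uniformly. Each brane term is at most $f\min(\Lambda/2,\,1/(4d_j))$ in modulus, and one of the $d_j$ is at least $L/2$. Also $F\le0$. Both assertions follow.

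(b) The first term of (8) contributes $\frac f2N_\infty\Lambda+\text{const}+o(1)$. The last term is bounded by $C(1+\sum_j|\ln(d_j/L)|)$, so its contribution converges by dominated convergence. In brane term $j$, replace $W(p,z)$ by $W(p,z_j)$. The error converges too, because the Lipschitz bound cancels $1/d_j$. It remains to use

$$
\int_0^L\frac{e^{-2pt}-e^{-2\Lambda t}}t\,dt=\ln\frac\Lambda p-E_1(2pL)+E_1(2\Lambda L),
$$

where $E_n$ is the exponential integral, and $\int_\Lambda^\infty p^3\bar w\,dp=o(1/\Lambda)$. This gives (6). On the strip, put $d_0=t/\Lambda$. Since $F/\Lambda$ is bounded and converges pointwise, the strip contributes a finite limit.

(c) Put $p=\Lambda q$ and $y=s/\Lambda$. By (8), $-F/\Lambda$ is bounded and tends to the bracket in (7). The function $q^3|w(qs)|$ is integrable on the region, so dominated convergence applies. ∎

The approximation $F\approx-\frac f2(\Lambda-p)$ was noticed in [3]. The brane terms in (8) are needed to recover the numerical results. For the restriction $py<1$, Eq. (7) gives

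$$
-\frac1{12}-\frac3{16}\Bigl[\frac{3-19e^{-2}}8-E_5(2)\Bigr]=-0.0893814\ldots,
$$

in agreement with all six digits of Eq. (5·1) of [3]. For the elliptic weight $W=e^{-l^2p^2/2-y^2/2l^2}$ with $\mu=1/l$, Eq. (6) gives

$$
8\pi^2l^4E^W=-\frac{15}{2\sqrt e}\Bigl(\int_0^1e^{-t^2/2}dt\Bigr)\Lambda l-\frac94\bigl(e^{-1/2}+e^{-1}\bigr)\ln\Lambda l+O(1).
$$

With the later normalization $l^3N_\infty=1$ [3,4], the constants in (1) are therefore

$$
\alpha=\frac52,\qquad c=0 .
$$

A logarithm is present, but it comes from the branes and is suppressed by $1/(\Lambda l)$. Part (a) excludes a term $\Lambda\ln\Lambda$ for every fixed integrable weight $W\ge0$ in every fixed warped background. This remains true if the lower momentum cutoff is raised with $\Lambda$, as in [4]. Moreover, $\alpha=f/2$ is independent of masses and boundary conditions, so it does not measure the Casimir effect.

We now let the surface fluctuate, in order to derive the weight from the area. Let $a(y)$ be positive and Lipschitz. Divide $[0,l]$ into slices of equal proper spacing $\delta$, and let $r(y)$ be linear between its values $r_j$ on the slices. We use the exact area of this hypersurface,

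$$
\mathcal A=\int_0^la^3r^3\sqrt{1+a^2(dr/dy)^2}\;dy .
$$

The path integral of [4,5] has the measure $\prod d^4x$ and equal radii at the two ends. Its lattice form is the probability measure

$$
\frac1Z\,e^{-\mathcal A/2\alpha'}\,d\rho\prod_{\text{interior }j}r_j^3\,dr_j,\qquad r(0)=r(l)=\rho\in[\rho_-,\rho_+],\tag{9}
$$

with fixed $0\le\rho_-<\rho_+<\infty$. Let $\psi>0$ be the normalized ground state of

$$
h=-\frac{d^2}{dx^2}+x^{3/2}\quad\text{on }(0,\infty),\qquad\psi(0)=0 .
$$

**Theorem 3.** *Fix a length $R>0$, and let $\delta\to0$ with*

$$
\alpha'=\frac{R^4}8\Bigl(\frac\delta R\Bigr)^{1/2}\Bigl(4\ln\frac R\delta\Bigr)^{1/4}\bigl(1+o(1)\bigr).\tag{10}
$$

*For any finite set of distinct points $y_i\in(0,l)$, the variables $(a(y_i)r(y_i)/R)^4$, read at the nearest slices, converge in law to independent variables with density $\psi(x)^2$.*

The proof is in the Appendix. The density $\psi^2$ is the stationary law of a Ferrari–Spohn diffusion [9]. Ioffe, Shlosman and Velenik [10] obtained such diffusions from a fixed random walk in a prescribed potential, and we borrow their use of transfer operators and energy compactness. Here the potential is generated, with a logarithmic enhancement, by the square root in the area. The transfer operator also varies along the extra axis.

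The renormalization flow thus belongs to the surface tension. Along the trajectory (10), with the $o(1)$ term dropped,

$$
\frac{\partial\ln\alpha'}{\partial\ln(1/\delta)}=-\frac12+\frac1{4\ln(R/\delta)} .
$$

The limiting probability that momentum $p$ lies below the cutoff $1/r(y)$ is

$$
W_*(p,y)=\Phi\Bigl(\frac{pR}{a(y)}\Bigr),\qquad\Phi(q)=\int_0^{q^{-4}}\psi(x)^2dx .\tag{11}
$$

This is a smooth Randall–Schwartz cutoff at the proper momentum $1/R$, with the same shape for every warp factor. In AdS$_5$, where $a=1/(\omega z)$, its level curves are the hyperbolas $pz=\text{const}$.

We have $\psi(x)=O(x)$ at zero, and the Liouville–Green asymptotics give $\ln\psi\sim-\frac47x^{7/4}$ at infinity. Hence

$$
\Phi(q)\le Cq^{-12},\qquad 1-\Phi(q)\le Ce^{-q^{-7}} .\tag{12}
$$

In [4,5] the quantity averaged is $\int dz\,F(1/r,z)$. Restricted to $\mu\le1/r\le\Lambda$, its average converges by Theorem 3 to $8\pi^2E^W$ with $p^3W=-\partial_pW_*$. It therefore obeys (6) and has no $\Lambda\ln\Lambda$ term either.

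To obtain a finite energy, we let the surface bound both momentum integrals in (2), so that $0\le p\le k\le\min(\Lambda,1/r)$. The $p$-integral gives $k^4/4$. We average over (9), let $\delta\to0$ by dominated convergence, and then let $\Lambda\to\infty$. The result is

$$
E_R=-\frac1{32\pi^2}\int_{z_0}^{z_1}dz\int_0^\infty dk\;k^5\,\Phi(kR/a)\,g(k,z).\tag{13}
$$

This is finite in all the backgrounds above, by (4), (12) and $g=O(k^{-2})$ at small $k$.

**Theorem 4.** *(a) In the flat model, with $c_n=\int_0^\infty q^n\Phi(q)\,dq$,*

$$
E_R=-\frac{5c_4\,l}{64\pi^2R^5}-\frac{3c_3}{64\pi^2R^4}-\frac{15\,\zeta(5)}{128\pi^2l^4}\Bigl[1+O\bigl(e^{-(l/R)^{7/8}}\bigr)\Bigr].\tag{14}
$$

*(b) For a Dirichlet scalar in AdS$_5$, with $U=(\nu^2-\frac14)/z^2$ and $\nu\ge0$,*

$$
E_R=\frac{\tau_0}{z_0^4}+\frac{\tau_1}{z_1^4}+\mathcal E_R ,
$$

*where $\tau_0,\tau_1$ depend only on $\nu$ and $\omega R$, and*

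$$
\lim_{R\to0}\mathcal E_R=\frac1{16\pi^2}\int_0^\infty k^3\ln\Bigl[1-\frac{I_\nu(kz_0)K_\nu(kz_1)}{K_\nu(kz_0)I_\nu(kz_1)}\Bigr]dk .\tag{15}
$$

*Proof.* (a) By (3),

$$
\int_0^lkg\,dy=\frac{5l}2+\frac3{2k}+\frac{5l}{e^{2kl}-1}.
$$

The first two terms give the first two terms of (14). With $\Phi$ replaced by 1, the third gives the $\zeta(5)$ term. The error bound follows from (12) and the inequality $(kR)^{-7}+kl\ge(l/R)^{7/8}$.

(b) Write $I,K$ for $I_\nu(kz),K_\nu(kz)$, and put $A=I_\nu(kz_0)/K_\nu(kz_0)$ and $B=K_\nu(kz_1)/I_\nu(kz_1)$. Then

$$
\frac gz=\frac{(I-AK)(K-BI)}{1-AB}=IK-AK^2-BI^2+X,\qquad X=\frac{AB\,(2IK-AK^2-BI^2)}{1-AB}.
$$

Since $I/K$ is increasing, $0\le X\le2IK\,AB/(1-AB)$ on $[z_0,z_1]$. With $\Phi=\Phi(\omega Rkz)$, decompose

$$
\int_{z_0}^{z_1}\Phi g\,dz=\int_{z_0}^{z_1}\Phi zIK\,dz-\int_{z_0}^\infty\Phi zAK^2dz-\int_0^{z_1}\Phi zBI^2dz+\Delta_\Phi,
$$

$$
\Delta_\Phi=\int_{z_0}^{z_1}\Phi zX\,dz+\int_{z_1}^\infty\Phi zAK^2dz+\int_0^{z_0}\Phi zBI^2dz .
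$$

The three integrals preceding $\Delta_\Phi$ converge against $k^5dk$, by (12) and the standard Bessel asymptotics. By scaling they give multiples of $z_0^{-4}-z_1^{-4}$, $z_0^{-4}$ and $z_1^{-4}$. These define $\tau_0$ and $\tau_1$. All integrands in $\Delta_\Phi$ are nonnegative, so monotone convergence replaces $\Phi$ by 1 as $R\to0$.

To find $\Delta_1$, use the Hadamard product for the Dirichlet characteristic function:

$$
\int_{z_0}^{z_1}g\,dz=\frac1{2k}\,\partial_k\ln\bigl[I_\nu(kz_1)K_\nu(kz_0)(1-AB)\bigr].
$$

At fixed $k$, the difference $\Delta_1-\frac1{2k}\partial_k\ln(1-AB)$ is therefore a function of $z_0$ plus a function of $z_1$. It tends to zero both as $z_1\to\infty$ and as $z_0\to0$, so it vanishes identically. An integration by parts in $k$ now gives (15). ∎

The last term of (14) is five times the standard Casimir energy of a scalar on an interval, and (15) is the known warped result [11]. The new point is that they follow from the area measure (9), with no trial weight function.

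We end with the scope of these results. The fields are free and the surfaces are $O(4)$-symmetric. Equal proper spacing, the measure $r^3dr$, and the order of limits $\delta\to0$ before $\Lambda\to\infty$ are part of the definition. We have not shown that (10) is the only scaling with a continuum limit. The length $R$ is a free renormalization scale. The bulk and brane terms in Theorem 4 require the usual local counterterms as $R\to0$, so the area principle does not remove the cosmological constant problem.

## Appendix: Continuum Limit of the Area Measure

Put $b=R^4/(8\alpha')$ and $\varepsilon=4b\delta/R$. Equation (10) gives $b^2\delta\to0$ and

$$
b\to\infty,\qquad\varepsilon\to0,\qquad b^2\varepsilon^2\ln(1/\varepsilon)\to2 .\tag{A1}
$$

Use the variable $x=(a_*r/R)^4$, where $a_*$ is a reference value of $a$. Then $r^3dr\propto dx$. If $a=\vartheta a_*$ is constant on a segment with end values $x,x'$, direct integration gives

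$$
\frac{\mathcal A}{2\alpha'}=\sqrt{b^2\vartheta^8(x-x')^2+\varepsilon^2\vartheta^6M^2},\qquad M=\frac14\sum_{i=0}^3x^{i/4}\,x'^{(3-i)/4}.\tag{A2}
$$

We therefore study the symmetric kernel on $L^2(0,\infty)$

$$
T_{b,\varepsilon}(x,x')=\frac b2\exp\Bigl(-\sqrt{b^2(x-x')^2+\varepsilon^2M^2}\Bigr).
$$

**Lemma.** *Assume (A1), and let $m/b^2\to t\in(0,\infty)$. Let $T_j=T_{b_j,\varepsilon_j}$ for $1\le j\le m$, with $b_j/b\to1$ and $\varepsilon_j/\varepsilon\to1$ uniformly in $j$. Then*

$$
\|T_m\cdots T_1-e^{-th}\|\to0 .
$$

*Proof.* Steps 1–3 concern a single $T=T_{b,\varepsilon}$ and $D=b^2(1-T)$. Their limits hold along any sequence satisfying (A1). They therefore hold uniformly for $D_j=b^2(1-T_j)$. Functions are real and are extended by zero to $x<0$.

*Step 1: the quadratic form.* Let $P(x,x')=\frac b2e^{-b|x-x'|}$, whose Fourier multiplier is $(1+\xi^2/b^2)^{-1}$. Let $\tilde T$ equal $T$ on $(0,\infty)^2$ and $P$ elsewhere on $\mathbb R^2$. Put $V(x)=b^2\int_0^\infty(P-T)(x,x')\,dx'\ge0$. Then

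$$
\langle u,Du\rangle=J(u)+\int Vu^2,\qquad J(u)=\frac{b^2}2\iint\tilde T\,\bigl(u(x)-u(x')\bigr)^2 .\tag{A3}
$$

For $\|u\|=1$, put $d=b^{-2}\int Vu^2$. The Schur bound gives $|\langle u,Tu\rangle|\le1-d$. Since $P$ is a positive operator, the Schur bound for $P-T$ also gives $\langle u,Tu\rangle\ge-d$. Hence $-\frac12\le T\le1$, and

$$
1-T^2\ge\tfrac12(1-T).\tag{A4}
$$

If $M$ were constant, the integral of $P-T$ over the line would be $\kappa(\varepsilon M)$, where

$$
\kappa(\eta)=1-\eta K_1(\eta)=\tfrac12\eta^2\ln(1/\eta)+O(\eta^2).
$$

Now $P-T$ increases with $M$, and $M$ increases in both arguments, with $M(x,x)=x^{3/4}$. The mass of $P$ outside $|x-x'|\le b^{-1/2}$ is $e^{-\sqrt b}$. Thus (A1) implies

$$
V(x)\to x^{3/2}\ \text{ locally uniformly on }(0,\infty),\qquad\liminf\,\inf_{x\ge X}V(x)\ge\tfrac12X^{3/2}.\tag{A5}
$$

For the second statement, keep only $x'\ge x$ in the integral defining $V$.

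*Step 2: for $\varphi\in C_c^\infty(0,\infty)$, $D\varphi\to h\varphi$ in $L^2$.* On $x>0$ we have

$$
D\varphi=b^2(1-P)\varphi+V\varphi+b^2\int_0^\infty(P-T)(x,x')\bigl(\varphi(x')-\varphi(x)\bigr)dx' .
$$

The first term tends to $-\varphi''$ by Fourier transformation, and the second to $x^{3/2}\varphi$. On a compact neighborhood of $\operatorname{supp}\varphi$ in $(0,\infty)$, the last term is $O(b^{-1/2}V+b^2e^{-\sqrt b})$. Outside that neighborhood it is bounded by $Cb^2e^{-b\,\mathrm{dist}(x,\operatorname{supp}\varphi)}$. It therefore tends to zero in $L^2$.

*Step 3: compactness.* Suppose $\|u_\delta\|\le1$ and $\langle u_\delta,Du_\delta\rangle\le C$. We claim that a subsequence converges in $L^2$ to some $u\in H_0^1(0,\infty)$ with

$$
\mathfrak q(u):=\int(u'^2+x^{3/2}u^2)\le\liminf\langle u_\delta,Du_\delta\rangle .\tag{A6}
$$

Pass first to a subsequence realizing the lower limit. Let $\chi=1$ for $x\le X$, decreasing linearly to zero at $2X$. Define

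$$
J_0(v)=\frac{b^2}2\iint P\,\bigl(v(x)-v(x')\bigr)^2=\int\frac{\xi^2|\hat v(\xi)|^2}{1+\xi^2/b^2}\,\frac{d\xi}{2\pi}.
$$

Split the difference of $\chi u_\delta$ at two points as

$$
\chi(x)\bigl(u_\delta(x)-u_\delta(x')\bigr)+\bigl(\chi(x)-\chi(x')\bigr)u_\delta(x').
$$

For $x\le2X$ and $|x-x'|\le1$ we have $\tilde T\ge(1-o(1))P$. The mass of $P$ on $|x-x'|>1$ is $e^{-b}$, and its second moment is $2/b^2$. Minkowski's inequality gives

$$
J_0(\chi u_\delta)^{1/2}\le(1+o(1))\,J(u_\delta)^{1/2}+X^{-1}+o(1).\tag{A7}
$$

Consequently the Fourier mass of $\chi u_\delta$ on $|\xi|>\Xi$ is $O(\Xi^{-2}+b^{-2})$. By (A5), the mass of $u_\delta$ on $x>X$ is asymptotically $O(X^{-3/2})$. The Riesz compactness criterion gives a subsequence converging to some $u$.

Apply Fatou's lemma to (A7) and let $X\to\infty$. This shows that $u\in H^1(\mathbb R)$ and $\int u'^2\le\liminf J(u_\delta)$. Since $u=0$ on $x<0$, we have $u(0)=0$. Adding the potential term by (A5) proves (A6).

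*Step 4: products.* Let $\|u_\delta\|\le1$ and $u_\delta\rightharpoonup u_0$ weakly. Put $u_{\delta,j}=T_j\cdots T_1u_\delta$, and let $u_\delta(s)=u_{\delta,j}$ with $j=\min(m,\lfloor sb^2\rfloor)$. By (A4),

$$
b^{-2}\sum_j\langle u_{\delta,j-1},D_ju_{\delta,j-1}\rangle\le2\sum_j\bigl(\|u_{\delta,j-1}\|^2-\|u_{\delta,j}\|^2\bigr)\le2 .\tag{A8}
$$

For $\varphi\in C_c^\infty(0,\infty)$ we have

$$
\langle\varphi,u_{\delta,j}-u_{\delta,j-1}\rangle=-b^{-2}\langle D_j\varphi,u_{\delta,j-1}\rangle .
$$

Step 2 and the Arzelà–Ascoli theorem give a subsequence on which $u_\delta(s)\rightharpoonup u(s)$ uniformly in $s\in[0,t]$, with

$$
\langle\varphi,u(s)\rangle=\langle\varphi,u_0\rangle-\int_0^s\langle h\varphi,u(s')\rangle\,ds' .
$$

By (A6), (A8) and Fatou's lemma, $\int_0^t\mathfrak q(u(s))\,ds\le2$. Since $C_c^\infty(0,\infty)$ is dense in the domain of $\mathfrak q$, the equation extends to eigenfunctions $\varphi$ of $h$. It follows that $u(s)=e^{-sh}u_0$. This weak convergence holds equally for subproducts and for reversed products.

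By (A8) and Step 3, there is an $s\in(0,t)$ at which a further subsequence converges strongly. Let $Y$ be the product of the factors after time $s$. Then

$$
\|u_{\delta,m}\|^2=\langle u_\delta(s),Y^*u_{\delta,m}\rangle\to\langle u(s),e^{-(t-s)h}u(t)\rangle=\|u(t)\|^2 .
$$

Thus $u_{\delta,m}\to e^{-th}u_0$ strongly along a subsequence of any weakly convergent sequence $u_\delta$. Since $e^{-th}$ is compact, also $e^{-th}u_\delta\to e^{-th}u_0$ strongly. No sequence of unit vectors can therefore violate the asserted norm convergence. ∎

*Proof of Theorem 3.* Divide the segments into blocks of $m=b^2(1+o(1))$ steps, with each marked slice at a block boundary. The block length $m\delta$ tends to zero, so the number of blocks between marked slices tends to infinity. In each block take $a_*$ to be the initial value of $a$.

Let $\vartheta_j^-$ and $\vartheta_j^+$ be the minimum and maximum of $a/a_*$ on segment $j$. They tend to 1 uniformly, and their ratio is $1+O(\delta)$. Let $T_j^\pm$ be the kernels with parameters $b(\vartheta_j^\pm)^4$ and $\varepsilon(\vartheta_j^\pm)^3$. Multiply the exact Boltzmann factor of the segment by the constant $b(\vartheta_j^-)^4/2$. The area increases with $a$, so by (A2) the resulting kernel lies between $(1-O(\delta))T_j^+$ and $T_j^-$.

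The exact block kernel is thus squeezed pointwise between two kernels whose operators tend to $e^{-h}$, by the Lemma and $m\delta\to0$. Operator norms are monotone on nonnegative kernels, so the exact block also tends to $e^{-h}$ in norm. Changing $a_*$ between blocks is, up to a constant, a unitary dilation tending strongly to the identity. Since $e^{-h}$ is compact, including this dilation does not change the limit.

Let $e_0<e_1$ be the two lowest eigenvalues of $h$, let $\theta=e^{e_0-e_1}$, and let $\Pi$ be the projection onto $\psi$. Multiply each block by $e^{e_0}$. All blocks are then within $\eta\to0$ of $e^{e_0-h}$.

Consider a vector $\lambda\psi+v$ with $v\perp\psi$, $\lambda>0$ and $\tau=\|v\|/\lambda\le1$. One block changes $\tau$ to at most $(\theta\tau+2\eta)/(1-2\eta)$. For small $\eta$ the cone $\tau\le1$ is preserved, and after $n$ blocks

$$
\tau\le\tau_n:=\Bigl(\frac{1+\theta}2\Bigr)^n+C\eta .
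$$

Let $Y$ be a product of $n$ blocks and put $\lambda_Y=\langle\psi,Y\psi\rangle$. For a unit vector $v\perp\psi$, the $\psi$-components of $Y(\psi\pm v)$ are positive and sum to $2\lambda_Y$. Hence $\|(1-\Pi)Y\|\le C\tau_n\lambda_Y$. The same argument applies to $Y^*$, so

$$
Y/\lambda_Y=\Pi+o(1)\tag{A9}
$$

in norm as $n\to\infty$ and $\eta\to0$.

It remains to treat the ends. Let $v_\rho$ and $v'_\rho$ be the kernels of the first and last blocks, with the outer radius fixed at $\rho$. Each is bounded by a constant times a convolution of $m$ Laplace densities. By Plancherel's theorem and Bernoulli's inequality, their squared norms are at most

$$
C\int\Bigl(1+\frac{\xi^2}{4b^2}\Bigr)^{-2m}d\xi\le C\int\frac{d\xi}{1+m\xi^2/(2b^2)}\le C' ,
$$

uniformly in $\rho$.

Insert bounded functions $\varphi_i(x)$ at the marked slices, and apply (A9) to all the intervening products. Up to a factor independent of the $\varphi_i$, the unnormalized expectation is

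$$
\mathcal I\,\prod_i\langle\psi,\varphi_i\psi\rangle+o(1),\qquad\mathcal I=\int_{\rho_-}^{\rho_+}\langle\psi,v_\rho\rangle\langle\psi,v'_\rho\rangle\,d\rho .
$$

The two factors in the integrand are nonnegative. By the norm convergence of the end blocks, they converge to $\psi((a(0)\rho/R)^4)$ and $\psi((a(l)\rho/R)^4)$ in $L^2$ on compact subintervals of $(\rho_-,\rho_+)$. Hence $\liminf\mathcal I>0$. Dividing by the same expression with all $\varphi_i=1$ proves the theorem. ∎

## References

1. T. Appelquist and A. Chodos, Phys. Rev. Lett. **50** (1983) 141; Phys. Rev. D **28** (1983) 772.
2. S. Ichinose, arXiv:0712.4043.
3. S. Ichinose, Prog. Theor. Phys. **121** (2009), arXiv:0801.3064.
4. S. Ichinose, arXiv:0812.1263; arXiv:1001.0222.
5. S. Ichinose, arXiv:1004.2573.
6. L. Randall and M. D. Schwartz, JHEP **0111** (2001) 003, hep-th/0108114.
7. S. Ichinose and A. Murayama, Phys. Rev. D **76** (2007) 065008, hep-th/0703228.
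8. D. E. Blair, Canad. J. Math. **27** (1975) 231.
9. P. L. Ferrari and H. Spohn, Ann. Probab. **33** (2005) 1302.
10. D. Ioffe, S. Shlosman and Y. Velenik, Commun. Math. Phys. **336** (2015) 905, arXiv:1403.5073.
11. J. Garriga, O. Pujolàs and T. Tanaka, Nucl. Phys. B **605** (2001) 192; W. D. Goldberger and I. Z. Rothstein, Phys. Lett. B **491** (2000) 339; A. Flachi and D. J. Toms, hep-th/0103077.
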